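# Biexactness is a von Neumann equivalence invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sako proved that Ozawa's class $\mathcal S$ of biexact groups is invariant under measure equivalence. Ding and Peterson proved that it is invariant under W\*-equivalence. We prove that it is invariant under von Neumann equivalence, which contains both relations. More generally, biexactness and weak exactness are von Neumann equivalence invariants of separable tracial von Neumann algebras. Both follow from a permanence theorem for subalgebras of $N\bar\otimes M$, where the tracial algebra $N$ is arbitrary. We also prove a rigidity theorem for products of biexact groups.

## 1. Introduction

Groups are countable and discrete. A tracial von Neumann algebra carries a faithful normal tracial state $\tau$. "Separable" means having separable predual.

Following Ishan–Peterson–Ruth [IPR] and Battseren [Ba], write $\Gamma\preceq_{\rm vN}\Lambda$ if there are commuting trace-preserving actions $\sigma$ of $\Gamma$ and $\Lambda$ on a semifinite von Neumann algebra $(\mathcal M,\operatorname{Tr})$, and projections $p,q\in\mathcal M$, with
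$$\sum_{g\in\Gamma}\sigma_g(q)=\sum_{s\in\Lambda}\sigma_s(p)=1,\qquad \operatorname{Tr}(p)<\infty .$$
If also $\operatorname{Tr}(q)<\infty$, the groups are *von Neumann equivalent*. For abelian $\mathcal M$ these notions are measure embedding and measure equivalence. Groups with $L\Gamma\cong L\Lambda$ are also von Neumann equivalent.

For tracial algebras, write $P\preceq_{\rm vN}M$ if there is a semifinite $\mathcal M$ with unital inclusions
$$P\subset\mathbb B(L^2P)\subset\mathcal M,\qquad M^{\rm op}\subset\mathbb B(L^2M)\subset\mathcal M,$$
such that $P$ commutes with $M^{\rm op}$ and the rank-one projections of $\mathbb B(L^2M)$ are finite in $\mathcal M$. If those of $\mathbb B(L^2P)$ are finite too, $P$ and $M$ are *von Neumann equivalent* [IPR].

### Previously known results

* Sako [Sa1] proved that $\mathcal S$ is closed under measure equivalence and measure embeddings. Deprez [De] extended measure equivalence invariance to locally compact groups, which we do not consider.
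* Ding and Peterson [DP] defined biexact von Neumann algebras. They showed that $\Gamma\in\mathcal S$ if and only if $L\Gamma$ is biexact, and that biexactness passes to amplifications and to subalgebras with expectation. Permanence results in the opposite direction, from mixing subalgebras to a relatively biexact ambient algebra, appear in [TY] and [KY].
* Von Neumann equivalence of groups preserves amenability, property (T), the Haagerup property and proper proximality [IPR], weak amenability and the approximation property [Is], and exactness [Ba].

### New results

**Theorem A.**

1. *If $\Gamma\preceq_{\rm vN}\Lambda$ and $\Lambda\in\mathcal S$, then $\Gamma\in\mathcal S$. In particular, $\mathcal S$ is invariant under von Neumann equivalence.*
2. *Let $P\preceq_{\rm vN}M$ be separable tracial von Neumann algebras. If $M$ is biexact, so is $P$. If $M$ is weakly exact, so is $P$.*

A coupling is more than we need. Call a Hilbert $P$–$N$ bimodule $H$:

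* *coarse* if it embeds in a multiple of $L^2P\otimes L^2N$;
* *weakly coarse* if the representation of $P\odot N^{\rm op}$ on $H$ is continuous for the minimal tensor norm;
* *mixing* if $\sup_{y\in N,\,\|y\|\le1}|\langle x_k\xi y,\eta\rangle|\to0$ for all $\xi,\eta\in H$ and every bounded ultraweakly null sequence $(x_k)$ in $P$.

A coarse bimodule is weakly coarse. It is also mixing, as one checks on elementary tensors.

**Theorem B.** *Let $N,M$ be tracial von Neumann algebras, let $A=N\bar\otimes M$, and let $p\in A$ be a nonzero projection. Let $P\subset pAp$ be a von Neumann subalgebra. Assume that $M$ and $P$ are separable and that the $P$–$N$ bimodule $pL^2A$ is weakly coarse.*

1. *If $M$ is weakly exact, then $P$ is weakly exact.*
2. *If $M$ is biexact and this bimodule is also mixing, then $P$ is biexact.*

No approximation property is required of $N$. Neither hypothesis on the bimodule can be dropped from part 2 (Section 6).

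The next theorem contains Theorem A(1) as the case $n=1$, $m=0$.

**Theorem C.** *Let $\Lambda_1,\dots,\Lambda_n\in\mathcal S$, let $\Gamma_1,\dots,\Gamma_m$ be nonamenable, and suppose that*
$$\Gamma_0\times\Gamma_1\times\dots\times\Gamma_m\preceq_{\rm vN}\Lambda_1\times\dots\times\Lambda_n .$$
*Then $m\le n$. If $m=n$, then $\Gamma_0$ is finite. If $m=n-1$, then $\Gamma_0\in\mathcal S$.*

For product rigidity under measure equivalence, see [Sa2] and [DD]. To my knowledge, Theorems A, B and C are new. The proofs do not use [Sa1] or [Ba].

### The difficulty

Approximations of $\mathrm{id}_M$, tensored with $\mathrm{id}_N$, are controlled only on $N\otimes_{\min}M$. The subalgebra $P$ of $N\bar\otimes M$ need not lie in this C\*-algebra. For a measure coupling, Sako overcomes the analogous problem by cutting to large sets on which the orbit cocycle is bounded. A noncommutative coupling has no such sets.

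We work with commutants instead. The key step is to dilate $M$ into a hyperfinite algebra commuting with $N$ (Lemma 4), and then apply a theorem of Bannon, Marrakchi and Ozawa (Lemma 5).

## 2. Definitions and quoted results

We write ucp for unital completely positive. A map $\theta:P\to X$ into an operator system is *factorable* if $\theta=\psi\varphi$ for ucp maps $\varphi:P\to\mathbb M_n$ and $\psi:\mathbb M_n\to X$. Factorable maps form a convex set. A ucp map into a von Neumann algebra is *weakly nuclear* if it is a point-ultraweak limit of factorable maps.

A von Neumann algebra $P$ is *weakly exact* (Kirchberg) if the following holds for every unital C\*-algebra $C$ and every ideal $I\subset C$. Each representation of $P\otimes_{\min}C$ that is normal on $P$ and kills $P\otimes I$ induces a min-continuous representation of $P\odot(C/I)$.

For tracial $P$ and $T\in\mathbb B(L^2P)$, put
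$$\|T\|_{\infty,1}=\sup\{|\langle T\hat x,\hat y\rangle|:x,y\in P,\ \|x\|,\|y\|\le1\}.$$
Let $\mathbb K^{\infty,1}(P)$ be the $\|\cdot\|_{\infty,1}$-closure of the compact operators in $\mathbb B(L^2P)$. It is a bimodule over $P$ and over $JPJ$, and it is stable under $T\mapsto T^*$ and $T\mapsto JTJ$. Following [DKEP], put
$$\mathbb S(P)=\{T\in\mathbb B(L^2P):[T,JyJ]\in\mathbb K^{\infty,1}(P)\text{ for all }y\in P\}.$$

Let $X$ be $\mathbb S(P)$ or $\mathbb B(L^2P)$. The inclusion $P\subset X$ is *$P$-nuclear* if it is a pointwise limit of factorable maps $P\to X$ for the seminorms
$$s^\rho_\omega(T)=\inf\{\rho(a^*a)^{1/2}\|Z\|\,\omega(b^*b)^{1/2}:T=a^*Zb,\ a,b\in P,\ Z\in X\},\qquad\rho,\omega\in P_*^+ .$$
The algebra $P$ is *biexact* if $P\subset\mathbb S(P)$ is $P$-nuclear. This does not depend on the trace [DP].

We use the following results.

**(F1)** A unital $*$-homomorphism $P\to\mathcal D$ into a von Neumann algebra $\mathcal D\subset\mathbb B(H)$ is weakly nuclear if and only if the product representation of $P\odot\mathcal D'$ is min-continuous [BO, Theorem 3.8.5].

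**(F2)** For a free group $\mathbb F$, the algebra $\mathbb B(H)\odot C^*(\mathbb F)$ has a unique C\*-norm (Kirchberg; [BO, Theorem 13.2.1]).

**(F3)** Let $\mathcal B\subset\mathcal N$ be von Neumann algebras with a not necessarily normal conditional expectation $\mathcal N\to\mathcal B$. Then $L^2\mathcal B$ is weakly contained in $L^2\mathcal N$ as a $\mathcal B$–$\mathcal B$ bimodule [BMO, Corollary A.2].

**(F4)** For a bounded, separately normal bilinear form $u$ on $P\times P$, there are normal states $\rho_1,\dots,\rho_4$ such that [Ha]
$$|u(x,y)|\le\|u\|\,(\rho_1(x^*x)+\rho_2(xx^*))^{1/2}(\rho_3(y^*y)+\rho_4(yy^*))^{1/2}.$$

**(F5)** $\Gamma\in\mathcal S$ if and only if $L\Gamma$ is biexact [DP, Theorem 6.2].

We also use commutant lifting. If $\Phi:C\to\mathcal D\subset\mathbb B(H)$ is ucp, then $\mathcal D'$ acts normally on the Stinespring space $C\otimes_\Phi H$ by $1\otimes y$. This action commutes with $C$, and the Stinespring isometry intertwines the two actions of $\mathcal D'$.

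## 3. Approximation lemmas

In this section $P$ is tracial, $\mathbb B=\mathbb B(L^2P)$, and $\mathbb K$ denotes the compact operators. For a projection $q\in P$, put $\tilde q=qJqJ$.

Let $\mathcal C$ be the set of positive functionals $\omega$ on $\mathbb B$ with $\omega(x)\le\tau(x)$ and $\omega(JxJ)\le\tau(x)$ for all $x\in P_+$. This set is convex and weak\* compact. It contains the vector functional of $\hat x$ whenever $\|x\|\le1$. By polarization,
$$\|T\|_{\infty,1}\le4\sup_{\omega\in\mathcal C}|\omega(T)|.\tag{1}$$

We need two standard convexity arguments.

**(A1)** *Let $z\in\mathbb B^{**}$ be a projection and let $\psi:\mathbb M_n\to z\mathbb B^{**}z$ be ucp. There are ucp maps $\psi_i:\mathbb M_n\to\mathbb B$ with $z\psi_i(\cdot)z\to\psi$ pointwise weak\*.*

To see this, apply Kaplansky's theorem to the Choi matrix of $\psi+\operatorname{tr}(\cdot)(1-z)$. This gives completely positive approximants with $\psi_i(1)\to1$ weakly in $\mathbb B$. Take convex combinations to get $\psi_i(1)\to 1$ in norm, and normalize.

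**(A2)** *If a net of $d$-tuples in $\mathbb B$ tends to zero pointwise on a weak\* compact convex set $\mathcal C'\subset\mathbb B^*$, then suitable convex combinations tend to zero uniformly on $\mathcal C'$.*

Indeed, probability measures on $\mathcal C'$ have barycentres, so the net is weakly null in $C(\mathcal C')^d$. Now apply Mazur's theorem.

The first lemma is a variant of [DKEP, Proposition 3.1].

**Lemma 1.**

(a) *For $T\in\mathbb B$ and $\delta>0$ there is a projection $q\in P$ with $\tau(1-q)\le\delta$ and $\|\tilde qT\tilde q\|\le8\|T\|_{\infty,1}/\delta$.*

(b) *A state on $\mathbb B$ that is normal on $P$ and on $JPJ$, and vanishes on $\mathbb K$, vanishes on $\mathbb K^{\infty,1}(P)$.*

*Proof.* (a) Apply (F4) to $u(x,y)=\langle T\hat x,\widehat{y^*}\rangle$. Let $h\in L^1(P)_+$ be the sum of the four densities, and let $q=1_{[0,4/\delta]}(h)$. Then $\tau(1-q)\le\delta$. For $x,y\in qPq$ we get $|u(x,y)|\le(8/\delta)\|u\|\|x\|_2\|y\|_2$.

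(b) Let $\omega$ be such a state and let $T\in\mathbb K^{\infty,1}(P)$. Choose $K_k\in\mathbb K$ with $\|T-K_k\|_{\infty,1}\le4^{-k}$. Apply (a) to $T-K_k$ and $2^{-k}\delta$, and let $q$ be the infimum of the resulting projections. Then $\tau(1-q)\le\delta$ and $\tilde qT\tilde q$ is compact. Hence
$$|\omega(T)|\le2\|T\|\big(\omega(1-q)+\omega(1-JqJ)\big)^{1/2}.$$
The right side tends to $0$ with $\delta$. ∎

**Lemma 2.** *For $X=\mathbb B$ or $X=\mathbb S(P)$, the following are equivalent.*

(a) *The inclusion $P\subset X$ is $P$-nuclear.*

(b) *There is a net of factorable maps $\theta_i:P\to X$ with $\|\theta_i(x)-x\|_{\infty,1}\to0$ for all $x\in P$.*

(c) *For every finite $F\subset P$ and $\varepsilon>0$, there are a factorable $\theta:P\to X$ and a projection $q\in P$ with $\tau(1-q)\le\varepsilon$ and $\|q(\theta(x)-x)q\|\le\varepsilon$ for all $x\in F$.*

*Proof.* (a)⇒(b) holds because $\|T\|_{\infty,1}\le s^\tau_\tau(T)$. The implication (c)⇒(a) follows from
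$$T=qTq+(1-q)T+qT(1-q).\tag{2}$$

Assume (b), and fix $F$ and $\delta>0$. Lemma 1(a) gives a factorable $\theta$ and a projection $q$ with $\tau(1-q)\le\delta$ and $\|\tilde q(\theta(x)-x)\tilde q\|\le\delta$ for $x\in F$.

By the comparison theorem, there is a central projection $c\in P$ with $c(1-q)\precsim cq$ and $(1-c)q\precsim(1-c)(1-q)$. Then $\tau(1-cq)\le2\delta$. Choose $v\in P$ with $v^*v=c(1-q)$ and $vv^*\le cq$. Put
$$r_1=J(1-v^*v)J,\qquad r_2=JvJ,\qquad\text{so that}\quad r_1^*r_1+r_2^*r_2=1.$$
The ucp map $T\mapsto\sum_jr_j^*Tr_j=T+\sum_jr_j^*[T,r_j]$ fixes $P$ pointwise. It preserves $X$, because $\mathbb K^{\infty,1}(P)\subset\mathbb S(P)$. Let $\theta'$ be its composition with $\theta$.

Since $c=JcJ$, both operators $r_jcq$ have range in $\tilde qL^2P$. Therefore $\|cq(\theta'(x)-x)cq\|\le\delta$ for $x\in F$. This proves (c). ∎

By (2) and Cauchy–Schwarz, the net of maps given by (c) satisfies
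$$\omega(\theta_i(x)-x)\to0\quad\text{for all }x\in P\text{ and all positive }\omega\in\mathbb B^*\text{ normal on }P.\tag{3}$$

The next characterization is due to Ding and Peterson [DP, Section 5]. We include a short proof.

**Lemma 3.** *The following are equivalent.*

(a) *$P$ is weakly exact.*

(b) *If $\Phi:\mathbb B\to\mathcal D$ is a ucp map into a von Neumann algebra and $\Phi|_P$ is a normal $*$-homomorphism, then $\Phi|_P$ is weakly nuclear.*

(c) *The inclusion $P\subset\mathbb B$ is $P$-nuclear.*

*In particular, biexact algebras are weakly exact.*

*Proof.* (a)⇒(b). Choose a surjection $C^*(\mathbb F)\to\mathcal D'$. By (F2), its product with $\Phi$ is min-continuous. Restrict to $P\otimes_{\min}C^*(\mathbb F)$. Weak exactness shows that $P\odot\mathcal D'$ acts min-continuously, and (F1) applies.

(b)⇒(a). Let $\pi$ be a representation as in the definition of weak exactness. Extend it to a ucp map on $\mathbb B\otimes_{\min}C$. The extension maps $\mathbb B\otimes1$ into $\pi(1\otimes C)'$. By (b) and (F1), $P\odot\pi(1\otimes C)$ acts min-continuously. Finally, $\pi(1\otimes C)$ is a quotient of $C/I$.

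(b)⇒(c). Let $z\in P^{**}\subset\mathbb B^{**}$ be the central projection of $P^{**}$ supporting the normal functionals. Apply (b) to $T\mapsto zTz$, and then use (A1). We obtain factorable maps $\theta_i:P\to\mathbb B$ with $\omega(\theta_i(x)-x)\to0$ for all $\omega\in\mathcal C$ and $x\in P$. Conclude by (A2), (1) and Lemma 2.

(c)⇒(b) follows from (3). ∎

## 4. Transfer of weak exactness

The next lemma adapts the inductive limit constructions of Kirchberg [Ki] and Ozawa [Oz].

**Lemma 4.** *Let $M$ be separable, tracial and weakly exact. Let $\Phi:\mathbb B(L^2M)\to\mathcal D$ be a ucp map into a von Neumann algebra such that $\Phi|_M$ is a normal $*$-homomorphism. Then there are a unital inductive limit $\mathcal U$ of full matrix algebras and a ucp map $\beta:\mathcal U\to\mathcal D$ such that*
$$\Phi(\operatorname{ball}M)\subset\overline{\beta(\operatorname{ball}\mathcal U)}^{\,\rm ultraweak}.$$

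*Proof.* **Step 1: order estimates.** Suppose that $T=T^*$, $\|T\|\le C$, $\|qTq\|\le\delta$ and $\tau(1-q)\le\delta$. Then $-h\le T\le h$, where
$$h=(\delta+C\delta^{1/2})q+C(1+\delta^{-1/2})(1-q).$$
For fixed $C$, we have $\tau(h)\to0$ as $\delta\to0$. So Lemmas 2 and 3 give the following. For each finite set $F$ of self-adjoint elements of $M$, there are a factorable $\theta:M\to\mathbb B(L^2M)$ and an $h\in M_+$ of arbitrarily small trace with $x-h\le\theta(x)\le x+h$ for all $x\in F$.

Let $(a_j)$ be a $\|\cdot\|_2$-dense sequence in $\operatorname{ball}M$. Inductively choose finite sets $F_k$ of self-adjoint elements, factorable maps $\theta_k=\psi_k\varphi_k$ through $\mathbb M_{n_k}$, and $h_k\in M_+$, such that:

* $F_k$ contains the real and imaginary parts of $a_1,\dots,a_k$;
* $\tau(h_k)\le2^{-k}$, and $x-h_k\le\theta_k(x)\le x+h_k$ for $x\in F_k$;
* $F_{k+1}$ contains $F_k+h_k$ and $F_k-h_k$.

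Extend each $\varphi_k$ to a ucp map on $\mathbb B(L^2M)$, so that the $\theta_k$ can be composed. For $x\in F_k$ and $l\ge k$, put
$$D_{k,l}=\theta_l\cdots\theta_k(x)-x,\qquad g=h_k+\dots+h_l.$$
Positivity and induction on $l$ give $-g\le D_{k,l}\le g$. Also $\|D_{k,l}\|\le2\|x\|$.

The projection $q=1_{[0,2^{-k/2}]}(g)$ satisfies $\tau(1-q)\le2^{1-k/2}$ and $\|qD_{k,l}q\|\le2^{-k/2}$. By (2), for each $j$ and each state $\omega$ on $\mathbb B(L^2M)$ that is normal on $M$,
$$\lim_{k\to\infty}\ \sup_{l\ge k}\,|\omega(\theta_l\cdots\theta_k(a_j)-a_j)|=0.\tag{4}$$

**Step 2: compatible maps.** Fix a free ultrafilter on $\mathbb N$. Taking point-ultraweak limits along it, define ucp maps
$$\beta_k=\lim_l\Phi\,\theta_l\cdots\theta_{k+1}\psi_k:\mathbb M_{n_k}\to\mathcal D.$$
With $\gamma_k=\varphi_{k+1}\psi_k$, we have $\beta_{k+1}\gamma_k=\beta_k$. By (4), $\beta_k(\varphi_k(a_j))\to\Phi(a_j)$ ultraweakly as $k\to\infty$.

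**Step 3: dilation.** We construct unital inclusions of full matrix algebras $\mathcal U_1\subset\mathcal U_2\subset\cdots$ and ucp maps $c_k:\mathcal U_k\to\mathbb M_{n_k}$. Each $c_k$ will map the unit ball onto the unit ball, and $c_{k+1}|_{\mathcal U_k}=\gamma_kc_k$.

Start with $\mathcal U_1=\mathbb M_{n_1}$ and $c_1=\mathrm{id}$. Given $c_k$, take a finite-dimensional Stinespring dilation of $\gamma_kc_k$. Let $\mathcal U_{k+1}$ be the algebra of all operators on the dilation space, and let $c_{k+1}$ be compression by the Stinespring isometry.

The maps $\beta_kc_k$ are compatible, so they define a ucp map $\beta$ on $\mathcal U=\overline{\bigcup_k\mathcal U_k}$. The set $\beta(\operatorname{ball}\mathcal U)$ contains every $\beta_k(\varphi_k(a_j))$, so its ultraweak closure contains every $\Phi(a_j)$. Since $\Phi|_M$ is normal, this closure contains $\Phi(\operatorname{ball}M)$. ∎

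**Lemma 5.** *Let $N,Q,R\subset\mathbb B(K)$ be mutually commuting von Neumann algebras. Suppose that $R$ is generated by an increasing sequence of unital matrix subalgebras, and that $N\odot Q$ acts min-continuously. Then the inclusion $Q\subset(N\vee R)'$ is weakly nuclear.*

*Proof.* Put $\mathcal N=N'$ and $\mathcal B=R'\cap\mathcal N=(N\vee R)'$. Average over the unitary groups of the matrix subalgebras and take a cluster point. This gives a conditional expectation $\mathcal N\to\mathcal B$.

By (F1), the inclusion $Q\subset\mathcal N$ is weakly nuclear. By (F1) in the standard representation, $Q\odot\mathcal N^{\rm op}$ acts min-continuously on $L^2\mathcal N$. Hence so does $Q\odot\mathcal B^{\rm op}$. Since $Q\subset\mathcal B$, (F3) shows that $Q\odot\mathcal B^{\rm op}$ acts min-continuously on $L^2\mathcal B$. Apply (F1) once more. ∎

In the setting of Theorem B, give $P$ the trace $\tau(p)^{-1}\tau$. Let $V:L^2P\to L^2A$ be the isometry $V\hat x=\tau(p)^{-1/2}\hat x$. It is $P$–$P$ bimodular and intertwines the conjugations $J$. Define
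$$\kappa:\mathbb B(L^2A)\to\mathbb B(L^2P),\qquad\kappa(T)=V^*TV.$$
This ucp map is bimodular over $P$ and over $JPJ$. For $a\in A$,
$$\kappa(a)=E_P(pap),\qquad\kappa(JaJ)=JE_P(pap)J.\tag{5}$$

**Proof of Theorem B(1).** We verify Lemma 3(b). Let $\Phi_0:\mathbb B(L^2P)\to\mathcal D_0\subset\mathbb B(H_0)$ be ucp, with $\Phi_0|_P$ a normal $*$-homomorphism. Put $Q=\mathcal D_0'$. By (F1), we must show that $P\odot Q$ acts min-continuously on $H_0$.

*Step 1: induction to $A$.* Let $(\pi,W_0)$ be the Stinespring dilation of $\Phi_0\kappa$, with the lifted action of $Q$. Let $H$ be the closed span of $\pi(A)W_0H_0$. It reduces $A$ and $Q$, and $A$ acts normally on it by (5). The isometry $W_0:H_0\to H$ intertwines the actions of $Q$. It also intertwines those of $P$, since $P$ lies in the multiplicative domain of $\Phi_0\kappa$. It therefore suffices to prove that $A\odot Q$ acts min-continuously on $H$.

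*Step 2: $N\odot Q$ acts min-continuously on $H$.* The $N$–$P$ bimodule $(L^2A)p$ is conjugate to $pL^2A$, so it is weakly coarse. Let $\mathcal E$ be the commutant of its right $P$-action. By (F1), the left action $N\to\mathcal E$ is weakly nuclear.

Consider a finite sum $\zeta=\sum_j\pi(a_j)W_0\xi_j$, with $a_j\in A$ and $\xi_j\in H_0$. For $T\in\mathcal E$, the operator $V^*a_i^*Ta_jV$ is right $P$-modular, so it belongs to $P$. Thus
$$T\otimes y\longmapsto\sum_{i,j}\langle\Phi_0(V^*a_i^*Ta_jV)\,y\xi_j,\xi_i\rangle$$
is a positive functional on $\mathcal E\odot Q$, normal in $T$, with value $\|\zeta\|^2$ at $1$.

Composing it with a factorable map $N\to\mathcal E$ gives a min-continuous functional on $N\odot Q$ of norm $\|\zeta\|^2$. The vector functional of $\zeta$ on $N\odot Q$ is a pointwise limit of these, so it is min-continuous. Such vectors $\zeta$ are dense in $H$, which proves the claim.

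*Step 3: dilation of $M$.* Let $\mathcal D=(N\vee Q)'\subset\mathbb B(H)$. For $T\in\mathbb B(L^2M)$, let $\Phi(T)$ be the compression of $\pi(1\otimes T)$ to $H$. Then $\Phi$ is a ucp map into $\mathcal D$, and it extends the normal action of $M$ on $H$.

Take $\beta:\mathcal U\to\mathcal D$ from Lemma 4. Let $W:H\to K$ be its Stinespring isometry, and let $R\subset\mathbb B(K)$ be the von Neumann algebra generated by $\mathcal U$. The algebra $\mathcal D'=N\vee Q$ lifts to $K$ and commutes with $R$. By Step 2, $N\odot Q$ acts min-continuously on $K$. Lemma 5 shows that
$$Q\longrightarrow(N\vee R)'\subset\mathbb B(K)\quad\text{is weakly nuclear.}\tag{6}$$

*Step 4: compression.* Let $u\in M$ be unitary. The set $W^*(\operatorname{ball}R)W$ is ultraweakly compact and contains $\beta(\operatorname{ball}\mathcal U)$. So there is a contraction $r\in R$ with $W^*rW=\Phi(u)$. Since $\Phi(u)$ is unitary,
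$$rW=W\Phi(u),\qquad r^*W=W\Phi(u)^*.$$
For $T\in(N\vee R)'$ it follows that
$$W^*TW\Phi(u)=W^*TrW=W^*rTW=\Phi(u)W^*TW.$$
Thus $W^*TW$ commutes with $M$. It also commutes with $N$. Since $A$ acts normally on $H$, it commutes with all of $A$.

Compose (6) with the normal ucp map $T\mapsto W^*TW$. This shows that $Q\to A'\subset\mathbb B(H)$ is weakly nuclear. By (F1), $A\odot Q$ acts min-continuously on $H$. ∎

## 5. Transfer of biexactness

Let $A=N\bar\otimes M$, with $N$ and $M$ tracial. Say that a positive functional on $\mathbb B(L^2A)$ is *at infinity* if it is normal on $A$ and on $JAJ$, and vanishes on $1\otimes\mathbb K(L^2M)$.

In the universal representation of $\mathbb B(L^2A)$, consider the vectors whose functionals are at infinity. They form a closed subspace that is invariant under the commutant. Let $z_A\in\mathbb B(L^2A)^{**}$ be the projection onto it.

This subspace is invariant under $N\odot M$ and $J(N\odot M)J$, since these algebras preserve the normality conditions and $\mathbb K(L^2M)$ is an ideal. By normality and Kaplansky's theorem, it is invariant under $A$ and $JAJ$. Hence $z_A$ commutes with $A$ and $JAJ$, and multiplication by $z_A$ represents both normally in
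$$\mathcal W_A=z_A\mathbb B(L^2A)^{**}z_A.$$
The normal states of $\mathcal W_A$ are exactly the states at infinity. We write $z_P$ and $\mathcal W_P$ for the same construction applied to $\mathbb C\bar\otimes P$.

Recall that the basic construction is $\langle A,e_N\rangle=(JNJ)'\subset\mathbb B(L^2A)$.

**Proposition 6.** *If $M$ is biexact, there is a ucp map $\Xi:\langle A,e_N\rangle\to\mathcal W_A$ such that $\Xi(a)=az_A$ for $a\in A$ and the range of $\Xi$ commutes with $JAJ$.*

*Proof.* Write $z=z_A$. Let $\mathcal D$ be the algebra of elements of $\mathcal W_A$ commuting with $A$ and $JNJ$. For $T\in\mathbb B(L^2M)$, put $\Phi(T)=z(1\otimes T)z$. The range of $\Phi$ commutes with $N$ and $JNJ$. By Lemma 1(b), $\Phi$ vanishes on $\mathbb K^{\infty,1}(M)$.

For $T\in J\mathbb S(M)J$ and $m\in M$, we therefore have $[\Phi(T),m]=\Phi([T,m])=0$. By normality, $\Phi(T)$ commutes with $A$. So $\Phi(J\mathbb S(M)J)\subset\mathcal D$.

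Conjugate the approximations of Lemma 2(c) by $J$, compose with $\Phi$, and use (3). We obtain ucp maps $\varphi_i:JMJ\to\mathbb M_{n_i}$ and $\psi_i:\mathbb M_{n_i}\to\mathcal D$ with $\psi_i\varphi_i(y)\to yz$ ultraweakly for $y\in JMJ$.

Taking the square root of the Choi matrix of $\psi_i$, write $\psi_i(e_{st})=\sum_rb_{rs}^*b_{rt}$ with $b_{rs}\in\mathcal D$. Define a ucp map
$$\Upsilon_i:JMJ\otimes_{\min}\mathcal W_A\to\mathcal W_A,\qquad\Upsilon_i(y\otimes T)=\sum_{r,s,t}\varphi_i(y)_{st}\,b_{rs}^*Tb_{rt}.$$
Let $\Upsilon$ be a point-ultraweak cluster point. Then $\Upsilon(y\otimes1)=yz$. Moreover $\Upsilon(1\otimes T)=T$ whenever $T$ commutes with $\mathcal D$. So the multiplicative domain of $\Upsilon$ contains $JMJ\otimes1$, $1\otimes Az$ and $1\otimes JNJz$.

Put $\Xi(T)=\Upsilon(1\otimes zTz)$. Then $\Xi(a)=az$ for $a\in A$. For $T\in(JNJ)'$, the element $1\otimes zTz$ commutes with $JMJ\otimes1$ and $1\otimes JNJz$. Hence $\Xi(T)$ commutes with $JMJ$ and $JNJ$. By normality it commutes with $JAJ$. ∎

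The next criterion also follows from the bidual characterization of Toyosawa and Yang [TY, Theorem 5.21]. We give a direct proof, using Arveson's patching by quasicentral approximate units [Ar].

**Proposition 7.** *Let $P$ be separable, tracial and weakly exact. Suppose there is a ucp map $\Theta:\mathbb B(L^2P)\to\mathcal W_P$ such that $\Theta(x)=xz_P$ for $x\in P$ and the range of $\Theta$ commutes with $JPJ$. Then $P$ is biexact.*

*Proof.* We use the notation of Section 3. Let $\mathcal C_\infty=\{\omega\in\mathcal C:\omega|_{\mathbb K}=0\}$, and put $|T|_\infty=\sup_{\omega\in\mathcal C_\infty}|\omega(T)|$. The set $\mathcal C_\infty$ is convex and weak\* compact, and its elements are at infinity.

**Claim.** *If $|T|_\infty<c$, there are finite sets $\mathcal A\subset P\cup JPJ$ and $\mathcal K\subset\mathbb K$, and $\delta>0$, with the following property. Every positive contraction $f$ with $\|[f,a]\|\le\delta$ for $a\in\mathcal A$ and $\|fK\|\le\delta$ for $K\in\mathcal K$ satisfies $\|fTf\|_{\infty,1}\le4c$.*

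Suppose not. By (1), there are nets of positive contractions $f_i$ and functionals $\omega_i\in\mathcal C$ with $|\omega_i(f_iTf_i)|>c$, where $\|[f_i,a]\|\to0$ for $a\in P\cup JPJ$ and $\|f_iK\|\to0$ for $K\in\mathbb K$. For $x\in P_+$,
$$\omega_i(f_ixf_i)=\omega_i(x^{1/2}f_i^2x^{1/2})+o(1)\le\tau(x)+o(1),$$
and likewise for $JxJ$. So a cluster point of the functionals $\omega_i(f_i\cdot f_i)$ lies in $\mathcal C_\infty$. Its value at $T$ has modulus at least $c$. This contradiction proves the Claim.

*Local approximations.* Fix a finite set $F\subset\operatorname{ball}P$ and $\varepsilon>0$. Lemmas 2 and 3 give ucp maps $\varphi:P\to\mathbb M_n$ and $\psi_0:\mathbb M_n\to\mathbb B$, and a projection $q\in P$ with $\tau(1-q)\le\varepsilon$, such that
$$Z_{0,x}:=q(\psi_0\varphi(x)-x)q$$
has norm at most $\varepsilon$ for $x\in F$. The map $\Theta$ is $P$-bimodular, so
$$q(\Theta\psi_0\varphi(x)-xz_P)q=\Theta(Z_{0,x}).$$

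Let $(y_j)$ be a $\|\cdot\|_2$-dense sequence in $\operatorname{ball}P$. Approximate $\Theta\psi_0$ using (A1). Approximate each $\Theta(Z_{0,x})$ weak\* by elements of $\mathbb B$ of norm at most $\varepsilon$. Then apply (A2) on $\mathcal C_\infty$.

For each $k\ge1$, this gives a ucp map $\psi_k:\mathbb M_n\to\mathbb B$ and operators $Z_{k,x}$ of norm at most $\varepsilon$ such that each of the finitely many operators
$$T_{k,x}:=q(\psi_k\varphi(x)-x)q-Z_{k,x}\quad(x\in F),\qquad[\psi_k(e_{st}),Jy_jJ]\quad(j\le k;\ s,t\le n)\tag{7}$$
has $|\cdot|_\infty<2^{-k}\varepsilon$. Put $T_{0,x}=0$.

*Patching.* Apply the Claim to all the operators (7). Take an increasing sequential approximate unit $(e_k)_{k\ge1}$ of $\mathbb K$ that is quasicentral for the countably many operators involved. Put $e_0=0$ and $f_k=(e_{k+1}-e_k)^{1/2}$, so that $\sum_{k\ge0}f_k^2=1$ strongly. After passing to a sufficiently sparse subsequence of $(e_k)$, we have:

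* $\|f_kTf_k\|_{\infty,1}\le4\cdot2^{-k}\varepsilon$ for $k\ge1$ and each $T$ in the $k$-th list (7);
* $\sum_k\|[f_k,a]\|\le\varepsilon$ for $a\in F\cup\{q\}$;
* $\sum_k\|[f_k,Jy_jJ]\|<\infty$ for every $j$.

For a bounded sequence $(T_k)$, put $\mathsf G(T_k)=\sum_{k\ge0}f_kT_kf_k$. This is a ucp map $\ell^\infty(\mathbb B)\to\mathbb B$. Define the ucp map $\psi:\mathbb M_n\to\mathbb B$ by $\psi(a)=\mathsf G(\psi_k(a))$.

*The range of $\psi$ lies in $\mathbb S(P)$.* The commutator $[\psi(e_{st}),Jy_jJ]$ differs from
$$\sum_kf_k[\psi_k(e_{st}),Jy_jJ]f_k$$
by a norm-convergent series of compact operators. The displayed series has compact terms and converges in $\|\cdot\|_{\infty,1}$. So the commutator lies in $\mathbb K^{\infty,1}(P)$. The inequality $\|[S,JyJ]\|_{\infty,1}\le2\|S\|\|y\|_2$ extends this from the $y_j$ to all $y\in P$.

*The map $\psi\varphi$ is close to the inclusion.* Let $x\in F$, and put $D_k=\psi_k\varphi(x)-x$, so that $\|D_k\|\le2$. The commutator bounds give
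$$\|\psi\varphi(x)-x-\mathsf G(D_k)\|\le\varepsilon,\qquad\|q\mathsf G(D_k)q-\mathsf G(qD_kq)\|\le4\varepsilon.$$
Next, $qD_kq=Z_{k,x}+T_{k,x}$, where $\|\mathsf G(Z_{k,x})\|\le\varepsilon$ and $\|\mathsf G(T_{k,x})\|_{\infty,1}\le4\varepsilon$. Using (2) to remove $q$, we get
$$\|\psi\varphi(x)-x\|_{\infty,1}\le10\varepsilon+4\sqrt\varepsilon .$$
By Lemma 2, $P$ is biexact. ∎

**Proof of Theorem B(2).** By Lemma 3 and Theorem B(1), $P$ is weakly exact. It remains to construct the map $\Theta$ of Proposition 7.

We first show that
$$\kappa(1\otimes\mathbb K(L^2M))\subset\mathbb K^{\infty,1}(P).\tag{8}$$
The operators $me_Nm^*$, for $m\in M$, span a norm-dense subspace of $1\otimes\mathbb K(L^2M)$. We have $\kappa(me_Nm^*)=S^*S$, where $S=e_Nm^*V$.

Let $(x_k)$ be a bounded ultraweakly null sequence in $P$. Mixing, applied to $\xi=\hat p$ and $\eta=\widehat{pm}$, gives $\|E_N(m^*x_k)\|_1\to0$. By boundedness, $\|E_N(m^*x_k)\|_2\to0$. The unit ball of $P$ is ultraweakly compact and metrizable, so $S$ maps it to a norm-compact set.

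Given $\varepsilon>0$, choose a finite-rank projection $r$ with $\|(1-r)S\hat x\|\le\varepsilon$ for all $x\in\operatorname{ball}P$. Then $\|S^*S-S^*rS\|_{\infty,1}\le\varepsilon^2$. This proves (8).

By (5), (8) and Lemma 1(b), if $\omega$ is a state at infinity on $\mathbb B(L^2P)$, then $\omega\kappa$ is a state at infinity on $\mathbb B(L^2A)$. Therefore the ucp map
$$\bar\kappa=z_P\,\kappa^{**}(\cdot)\,z_P:\mathbb B(L^2A)^{**}\to\mathcal W_P$$
satisfies $\bar\kappa(z_A)=z_P$. It is bimodular over $P$ and over $JPJ$.

Weak coarseness gives a representation of $P\otimes_{\min}N^{\rm op}$ on $pL^2A$. Extend it to a ucp map on $\mathbb B(L^2P)\otimes_{\min}N^{\rm op}$ and restrict to the first factor. The restriction has range commuting with the right action of $N$. It is thus a ucp map
$$\iota:\mathbb B(L^2P)\to p\langle A,e_N\rangle p,\qquad\iota|_P=\mathrm{id}.\tag{9}$$

Set $\Theta=\bar\kappa\circ\Xi\circ\iota$, with $\Xi$ from Proposition 6. For $x\in P$ we have $\Theta(x)=\bar\kappa(xz_A)=xz_P$. In particular, $\Theta$ is ucp. Its range commutes with $JPJ$, because the range of $\Xi$ does and $\bar\kappa$ is $JPJ$-bimodular. Proposition 7 completes the proof. ∎

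## 6. Couplings, crossed products and sharpness

**Lemma 8.**

(a) *If $\Gamma\preceq_{\rm vN}\Lambda$, then $L\Gamma\preceq_{\rm vN}L\Lambda$.*

(b) *If $P\preceq_{\rm vN}M$, there are a tracial $N$ and a unital embedding $P\subset N\bar\otimes M$ for which $L^2(N\bar\otimes M)$ is a coarse $P$–$N$ bimodule.*

*Proof.* We follow the constructions of [IPR].

(a) Work in $\mathcal M\rtimes(\Gamma\times\Lambda)$ with its canonical trace. The elements $u_gqu_h^*$, for $g,h\in\Gamma$, are matrix units. They generate a unital copy of $\mathbb B(\ell^2\Gamma)$ in which $u_g$ is the regular representation. Likewise, the elements $u_spu_t^*$, for $s,t\in\Lambda$, generate a unital copy of $\mathbb B(\ell^2\Lambda)$. Its minimal projections have finite trace. The copies of $L\Gamma$ and $L\Lambda\cong(L\Lambda)^{\rm op}$ commute.

(b) Write $\mathcal M=N\bar\otimes\mathbb B(L^2M)$. The algebra $N$ is isomorphic to the corner of $\mathcal M$ under a rank-one projection of $\mathbb B(L^2M)$, so it is finite. After cutting by a nonzero central projection, we may assume that $N$ is tracial. This cut is faithful on the factor $\mathbb B(L^2P)$.

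Now $P\subset(M^{\rm op})'\cap\mathcal M=N\bar\otimes M$. On $L^2N\otimes L^2M$, the right action of $N$ commutes with $\mathcal M$, and hence with $\mathbb B(L^2P)$. The bimodule therefore has the form $L^2P\otimes K$ for a right $N$-module $K$. So it is coarse. ∎

**Proof of Theorem A.** Part 2 follows from Lemma 8(b) and Theorem B. Part 1 follows from part 2, Lemma 8(a) and (F5). ∎

Theorem B also applies to crossed products over arbitrary tracial algebras.

**Corollary 9.** *Let $\Lambda\in\mathcal S$ act on a tracial von Neumann algebra $B$, preserving the trace. Let $P\subset p(B\rtimes\Lambda)p$ be a separable von Neumann subalgebra. If the $P$–$B$ bimodule $pL^2(B\rtimes\Lambda)$ is weakly coarse and mixing, then $P$ is biexact. If $B$ is amenable, mixing alone suffices.*

*Proof.* Put $N=B\rtimes\Lambda$, and define $\Delta:N\to N\bar\otimes L\Lambda$ by $\Delta(bu_s)=bu_s\otimes u_s$. The map $x\otimes_By\mapsto\Delta(x)(y\otimes1)$ gives an isomorphism of $P$–$N$ bimodules
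$$pL^2N\otimes_BL^2N\cong\Delta(p)L^2(N\bar\otimes L\Lambda).$$
The inclusion $P\subset p\langle N,e_B\rangle p$ is weakly nuclear by (F1). The latter algebra acts normally on this bimodule and commutes with the right action of $N$. So the bimodule is weakly coarse.

It is also mixing. Indeed, for $a,a'\in pN$, $b,b'\in N$ and $y\in\operatorname{ball}N$,
$$|\langle x_ka\otimes by,a'\otimes b'\rangle|\le\|b\|\|b'\|\,\|E_B(a'^*x_ka)\|_1\to0.$$
Apply Theorem B to $\Delta(P)$. If $B$ is amenable, it is semidiscrete, so every $P$–$B$ bimodule is weakly coarse. ∎

**Mixing cannot be dropped from Theorem B(2).** Take $N=L\mathbb Z$, $M=L\mathbb F_2$ and $P=A$. The bimodule is weakly coarse because $N$ is abelian. But $\mathbb Z\times\mathbb F_2\notin\mathcal S$, since it has an infinite subgroup with nonamenable centralizer.

**Weak coarseness cannot be dropped from Theorem B(2).** The group $\Gamma=\mathbb F_2\times\mathbb F_2$ is not in $\mathcal S$, and it has a proper cocycle $b$ into an orthogonal representation. Let $N$ be the crossed product by the associated Gaussian action. Write $\mathbf e(\xi)$ for the Gaussian unitaries, normalized by $\tau(\mathbf e(\xi))=e^{-\|\xi\|^2}$. Let $M=L^\infty[0,1]$, which is biexact.

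The unitaries $w_g(t)=\mathbf e(tb(g))u_g$ generate a copy $P$ of $L\Gamma$ in $N\bar\otimes M$. For $f\in M$, the elements $E_N(fw_g)$ are pairwise orthogonal, and
$$\|E_N(fw_g)\|_2^2=\iint f(s)\overline{f(t)}\,e^{-(s-t)^2\|b(g)\|^2}\,ds\,dt\longrightarrow0\qquad(g\to\infty).$$
So $x\mapsto E_N(fx)$ is a compact operator on $L^2P$. Since $M$ is central, the bimodule is mixing. Yet $P$ is not biexact.

## 7. Products

Let $B\subset A$ be tracial von Neumann algebras. A subalgebra $P_1\subset pAp$ is *amenable relative to $B$* if $p\langle A,e_B\rangle p$ has a $P_1$-central state that restricts to the normalized trace on $pAp$. We quote two more results.

**(F6)** Let $P_0\subset pAp$ be a von Neumann subalgebra. Either $pL^2A$ contains a nonzero $P_0$–$B$ sub-bimodule that is finitely generated over $B$, or there is a net of unitaries $u_i\in P_0$ with $\|E_B(au_ib)\|_2\to0$ for all $a,b\in A$ [Po, Section 2]. In the first case one writes $P_0\prec_AB$.

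**(F7)** Suppose that $B_1,B_2\subset A$ form a commuting square and that $B_1$ is regular in $A$. A subalgebra amenable relative to both $B_1$ and $B_2$ is amenable relative to $B_1\cap B_2$ [PV1, Proposition 2.7].

When $M=L\Lambda$ with $\Lambda\in\mathcal S$ weakly amenable, the next statement follows from Popa and Vaes [PV2]. Proposition 6 removes the need for weak amenability.

**Proposition 10.** *Let $A=N\bar\otimes M$, with $N,M$ tracial and $M$ biexact. Let $P_0,P_1\subset pAp$ be commuting von Neumann subalgebras. Then $P_0\prec_AN$, or $P_1$ is amenable relative to $N$.*

*Proof.* Suppose that $P_0\not\prec_AN$, and take unitaries $u_i$ as in (F6). Let $\omega$ be a cluster point of the states $\tau(p)^{-1}\langle\,\cdot\,\hat u_i,\hat u_i\rangle$ on $\mathbb B(L^2A)$. For $a\in A$ and $m\in M$,
$$\omega(a)=\omega(Ja^*J)=\tau(ap)/\tau(p),\qquad\omega(me_Nm^*)=0.$$
So $\omega$ is at infinity. Let $\zeta$ be a vector representing $\omega$ in the universal representation. Then $z_A\zeta=p\zeta=JpJ\zeta=\zeta$. Every unitary $v\in P_1$ commutes with the $u_i$, so $v\zeta=Jv^*J\zeta$.

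Put $\Omega(T)=\langle\Xi(T)\zeta,\zeta\rangle$ for $T\in p\langle A,e_N\rangle p$. This state restricts to the normalized trace on $pAp$. The map $\Xi$ is $A$-bimodular and its range commutes with $JAJ$. Therefore
$$\Omega(v^*Tv)=\langle\Xi(T)v\zeta,v\zeta\rangle=\langle\Xi(T)Jv^*J\zeta,Jv^*J\zeta\rangle=\Omega(T).\qquad∎$$

**Proof of Theorem C.** Call a group $G$ *subordinate* to a tracial algebra $M$ if there are a tracial $N$, a nonzero projection $p\in A=N\bar\otimes M$, and a normal unital $*$-homomorphism $\theta:LG\to pAp$ for which $pL^2A$ is a coarse $LG$–$N$ bimodule. By Lemma 8, $\Gamma_0\times\dots\times\Gamma_m$ is subordinate to $L\Lambda_1\bar\otimes\cdots\bar\otimes L\Lambda_n$.

*Cancellation step.* Suppose that $G_0\times G_1$ is subordinate to $M_1\bar\otimes\cdots\bar\otimes M_l$, where $G_1$ is nonamenable and every $M_i$ is biexact. We claim that $l\ge1$, and that $G_0$ is subordinate to $\bar\bigotimes_{i\ne j}M_i$ for some $j$. An empty tensor product means $\mathbb C$.

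As in (9), $\theta$ extends to a ucp map $\mathbb B(\ell^2(G_0\times G_1))\to p\langle A,e_N\rangle p$. A $\theta(LG_1)$-central state would pull back to a $G_1$-invariant mean on $G_0\times G_1$, which is impossible. So $\theta(LG_1)$ is not amenable relative to $N$. In particular $l\ge1$.

The algebras $A_j=N\bar\otimes\bar\bigotimes_{i\ne j}M_i$ are regular in $A$ and have intersection $N$. Each forms a commuting square with any intersection of the others. By repeated use of (F7), there is a $j$ such that $\theta(LG_1)$ is not amenable relative to $A_j$.

Apply Proposition 10 to $A=A_j\bar\otimes M_j$. We obtain a nonzero $LG_0$–$A_j$ sub-bimodule $K\subset pL^2A$ that is finitely generated over $A_j$. Write $K\cong p'(\mathbb C^d\otimes L^2A_j)$, with left action given by a normal unital homomorphism $LG_0\to p'(\mathbb M_d\otimes A_j)p'$.

As a sub-bimodule of $pL^2A$, the space $K$ is a coarse $LG_0$–$N$ bimodule. Hence $p'L^2(\mathbb M_d\otimes A_j)\cong K\otimes\overline{\mathbb C^d}$ is a coarse $LG_0$–$(\mathbb M_d\otimes N)$ bimodule. This proves the claim.

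*Conclusion.* Cancel $\Gamma_m,\dots,\Gamma_1$ in turn. This shows that $m\le n$, and that $\Gamma_0$ is subordinate to a tensor product of $n-m$ of the algebras $L\Lambda_j$.

Suppose that $m=n$. Then $\theta$ maps $L\Gamma_0$ into $pNp$, and
$$\langle\theta(u_g)\,\hat p\,\theta(u_g)^*,\hat p\rangle=\tau(p)\qquad\text{for all }g\in\Gamma_0.$$
If $\Gamma_0$ were infinite, this would contradict mixing.

Suppose that $m=n-1$. Then $\theta$ maps $L\Gamma_0$ into $p(N\bar\otimes L\Lambda_j)p$ for some $j$. Since $\theta$ may not be faithful, replace it by $u_g\mapsto u_g\otimes\theta(u_g)$. This preserves the normalized trace, so it embeds $L\Gamma_0$ in the corner of $(L\Gamma_0\bar\otimes N)\bar\otimes L\Lambda_j$ under $1\otimes p$.

The resulting $L\Gamma_0$–$(L\Gamma_0\bar\otimes N)$ bimodule embeds in a multiple of $\ell^2\Gamma_0\otimes\ell^2\Gamma_0\otimes L^2N$. Here the left action is $\lambda\otimes\lambda\otimes1$, and the right action is on the first and third factors. Fell's unitary $\delta_g\otimes\delta_h\mapsto\delta_{h^{-1}g}\otimes\delta_h$ commutes with the right action and turns the left action into $1\otimes\lambda\otimes1$. So this bimodule is coarse. By Theorem B and (F5), $\Gamma_0\in\mathcal S$. ∎
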